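\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Mgn}{\overline{\mathcal M}_{g,n}}
\newcommand{\DM}{\overline{\mathcal M}^{\theta}_{g,A}}
\newcommand{\RM}{\widetilde{\mathcal M}^{\theta}_{g,A}}
\newcommand{\HM}{\widehat{\mathcal M}^{\theta}_{g,L}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Semistable Compactifications of Abel-Jacobi Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

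\begin{document}

\begin{abstract}
For finitely many line bundles on the universal curve over $\Mgn$, each with a stability condition, we construct a sequence of blowups along smooth boundary strata which resolves all of their Abel-Jacobi sections. The resulting stack is modular, involves no roots, and carries a universal nodal curve with smooth total space. We also show that no such curve exists over a smooth logarithmic modification which alters the locus of irreducible curves.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k$ and $A=(a_1,\dots,a_n)$ for which $\omega^k(\sum a_ix_i)$ has degree zero. This line bundle defines the Abel-Jacobi section of the universal Jacobian over $\mathcal M_{g,n}$, and the curves on which it is trivial form the double ramification locus. The class of this locus has a natural extension to $\Mgn$, computed by Pixton's formula \cite{JPPZ,BHPSS}. When several line bundles are required to be trivial at once, the product of these cycles gives the wrong answer. One has to multiply their logarithmic refinements $\mathsf{logDR}^k_{g,A}$, which live on blowups of $\Mgn$ along the boundary \cite{Holmes,HS,MR}. To compute with them, one needs a blowup on which the Abel-Jacobi sections extend and whose geometry is under control.

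A generic stability condition $\theta$ gives a compactified Jacobian $\Pic^\theta$ \cite{KP}. The section $\Mgn\dashrightarrow\Pic^\theta$ was resolved in \cite{AP21,HMPPS} by a logarithmic modification $\DM$, which is modular but singular. Molcho \cite{Mol} pulled it back to the stack $\mathbf{Rub}$ of Marcus and Wise \cite{MW} (see also \cite{CGHMS}). He obtained a smooth and modular stack $\RM$ with quasi-smooth universal curve. This construction has three limitations. First, $\RM$ is a root stack over a singular modification $\mathbf{Ord}^\theta_{g,A}$, and is in general not representable over $\Mgn$. Second, its universal curve can be singular. Third, it concerns a single section, while products of double ramification cycles involve several.

The general theorems do not remove these limitations. Toric resolution gives smooth blowups but supplies no moduli interpretation. Semistable reduction \cite{ALT,HS} makes the universal curve smooth after extracting roots. De Jong's construction \cite[Proposition 3.6]{dJ} avoids roots, but assumes that the nodes are split, which fails over $\Mgn$. The closest result without roots that we know is due to Abreu and Pagani \cite{APa}. They resolve, by smooth blowups, the map between the compactified Jacobians on the two sides of a single stability wall.

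In this paper we remove all three limitations at once. We work over $\ZZ$. Let $L=(L_1,\dots,L_r)$ be arbitrary line bundles on the universal curve over $\Mgn$. Let $\theta=(\theta_1,\dots,\theta_r)$ be universal stability conditions of the same degrees, which need not be small or generic. We construct a logarithmic modification
\[
\HM\longrightarrow\Mgn
\]
with the following properties.

\begin{theorem}\label{thm:smooth}
The morphism $\HM\to\Mgn$ is a composition of blowups along smooth centers, each a union of closures of boundary strata. In particular it is representable and projective, and $\HM$ is a smooth proper Deligne-Mumford stack over $\ZZ$ with normal crossings boundary. The morphism is an isomorphism over the locus where every $L_j$ is $\theta_j$-semistable.
\end{theorem}

\begin{theorem}\label{thm:modular}
Let $C\to S$ be a stable logarithmic curve of type $(g,n)$. The lifts of $S\to\Mgn$ to $\HM$ are in natural bijection with the following data:
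\begin{itemize}
\item a destabilization $C'\to C$;
\item a partition of the nodes of $C'$ into colors, such that nodes of one color have the same length;
\item piecewise linear functions $\alpha_1,\dots,\alpha_r$ on $C'$, up to constants.
\end{itemize}
These data are required to be reduced on every geometric fiber.
\end{theorem}

Being \emph{reduced} (Definition \ref{def:reduced}) is a finite condition on the colored dual graph of one fiber and on the slopes of the $\alpha_j$. It does not involve the lengths of the nodes. The codimension of a stratum of $\HM$ is its number of colors.

\begin{theorem}\label{thm:curve}
The universal destabilization $\widehat C\to\HM$ is a family of nodal curves with smooth total space. The line bundles $\mathcal L_j=L_j\otimes\mathcal O(\alpha_j)$ on $\widehat C$ are admissible and $\theta_j$-semistable on every fiber. If $n\ge1$ and $\theta_j$ is generic, then $\mathcal L_j$ defines a morphism
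\[
\HM\longrightarrow\Pic^{\theta_j}
\]
extending the Abel-Jacobi section of $L_j$. When $L_j=\omega^k(\sum a_ix_i)$ has degree zero, this morphism factors through $\mathbf{Ord}^{\theta_j}_{g,A}$.
\end{theorem}

One might hope that this is a special case of semistable reduction without roots, valid for every logarithmic modification of $\Mgn$. That statement is false for all $g\ge2$.

\begin{theorem}\label{thm:obstruction}
Let $W\to\Mgn$ be a logarithmic modification with $W$ smooth. Suppose the universal curve has a destabilization over $W$ with smooth total space. Then $W\to\Mgn$ is an isomorphism over the locus of irreducible curves.
\end{theorem}

So for $g\ge2$ such a $W$ never dominates the barycentric subdivision, and its boundary never has strict normal crossings.

For double ramification cycles we obtain the following.

\begin{corollary}\label{cor:DR}
Work over $\mathbb C$, with $n\ge1$. Let $L_j=\omega^{k_j}(\sum_i a_{j,i}x_i)$ have degree zero, and let the $\theta_j$ be small and generic. Then $\prod_j\mathsf{logDR}^{k_j}_{g,A_j}$ is represented on $\HM$ by the product of the pullbacks of the universal double ramification class along the morphisms $\HM\to\Pic^{\theta_j}$.
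\end{corollary}

The same construction applies over any finite type base which is smooth over the stack of prestable curves and whose curve is polarized. In particular it resolves $\Pic^\theta\dashrightarrow\Pic^{\theta'}$ across any number of walls (Corollary \ref{cor:walls}).

The idea is to carry out Langton's semistable reduction \cite{Langton} over a base of higher dimension. Twisting along the destabilizing subcurve requires the nodes on its boundary to have a shortest member, and we arrange this by smooth blowups. Over a discrete valuation ring the twisting argument is that of Esteves \cite{Est}. On a single metric graph it is the chip-firing argument of Abreu and Pacini \cite[Theorem 5.6]{AP20}, of which Section \ref{sec:twists} is a variant. To compare two lengths we use the Euclidean algorithm of De Concini and Procesi \cite{DP}, also found by Goward \cite{Gow}. The new point is to combine these procedures compatibly with automorphisms and specializations. Every twist orients the edges that it moves along, and we compare lengths only along oriented edges. This avoids the obstruction behind Theorem \ref{thm:obstruction}.

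The price is that our condition of being reduced is recursive, whereas the condition in \cite{Mol} has a closed form. Some recursion is to be expected, since any smooth refinement of $\DM$ without roots has to record continued fractions (Remark \ref{rem:HJ}). We do not claim that $\HM$ is minimal. We treat numerical stability conditions, and not the more general ones of \cite{FPV}.

\section{Stable Twists}\label{sec:twists}

\subsection{Instability}
Graphs are finite and connected, and may have loops and multiple edges. An edge consists of two half-edges, so an automorphism may reverse a loop. A \emph{divisor} on a graph $G$ is a function $D\colon V(G)\to\ZZ$. A \emph{stability condition} for $D$ is a function $\theta\colon V(G)\to\RR$ with the same total sum. Both are extended by zero to subdivisions, and are pushed forward along edge contractions by summing over fibers.

For $Y\subset V(G)$, let $\partial Y$ be the set of edges with exactly one end in $Y$, and put
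\[
\beta(Y)=D(Y)-\theta(Y)-\tfrac12|\partial Y|.
\]
The divisor $D$ is \emph{$\theta$-semistable} if $\beta(Y)\le0$ for all $Y$. Applying this also to the complement of $Y$ gives the usual two-sided inequalities. We have
\[
|\partial(Y\cup Z)|+|\partial(Y\cap Z)|\le|\partial Y|+|\partial Z|,
\]
so the sets which maximize $\beta$ are closed under intersection.

\begin{definition}
If $D$ is not $\theta$-semistable, its \emph{destabilizing set} is the smallest set $Y$ which maximizes $\beta$. The edges in $\partial Y$ are the \emph{cut edges}.
\end{definition}

The destabilizing set is nonempty and proper, so there is at least one cut edge.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Let $G'$ be a subdivision of $G$. Then $\beta_{G'}(Z)\le\beta_G(Z\cap V(G))$ for all $Z\subset V(G')$, and every subset of $V(G)$ has the form $Z\cap V(G)$ with equality. In particular, $D$ is semistable on $G$ if and only if it is semistable on $G'$.
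\item Let $G\to\overline G$ be an edge contraction. Taking preimages identifies the subsets of $V(\overline G)$ with the sets $Y\subset V(G)$ for which no edge of $\partial Y$ is contracted. This identification preserves $\partial Y$ and $\beta(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the chain over an edge of $\partial(Z\cap V(G))$ contains an edge of $\partial Z$. Given $Y\subset V(G)$, equality holds if we add to $Y$ the new vertices on edges with both ends in $Y$. Part (2) follows from the definitions.
\end{proof}

\subsection{Firing}
Let $Y$ be the destabilizing set of $D$. A \emph{firing} of $(G,D)$ is a pair $(G',D')$ of the following kind. The graph $G'$ is obtained by inserting one new vertex in each edge of a proper, possibly empty, subset of $\partial Y$. The divisor $D'$ is obtained from $D$ by moving one unit along each edge of $G'$ that leaves $Y$, from its end in $Y$ to its other end.

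\begin{lemma}\label{lem:finite}
There is no infinite sequence of firings.
\end{lemma}

\begin{proof}
Put $b=\beta(Y)$, and let $\nu$ be the number of edges of $G$ with at least one end outside $Y$. Let $\widetilde\beta$ and $\beta'$ be the functions attached to $D$ and $D'$ on $G'$. By Lemma \ref{lem:basic}, the maximum of $\widetilde\beta$ is $\widetilde\beta(Y)=b$, and every set attaining it contains $Y$. For $Z\subset V(G')$ we claim that
\begin{equation}\label{eq:fire}
\beta'(Z)=\widetilde\beta(Z\cup Y)+\widetilde\beta(Z\cap Y)-b-c(Z),
\end{equation}
where $c(Z)$ is the number of edges joining $Z\cap Y$ to the complement of $Z\cup Y$.

Write $b=\widetilde\beta(Y)$ in \eqref{eq:fire}. The terms coming from $D-\theta$ agree on the two sides, and so do those coming from edges not in $\partial Y$. Consider an edge from $v\in Y$ to $v'\notin Y$, and let $p,q\in\{0,1\}$ record whether $v,v'$ lie in $Z$. This edge contributes $q-p-\frac12|p-q|$ on the left. It contributes $\frac12(q-p)$ to the first three terms on the right. The difference is $-1$ if $(p,q)=(1,0)$, and $0$ otherwise. This proves \eqref{eq:fire}.

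Hence $\max\beta'\le b$. Suppose equality holds, and let $Z$ be the destabilizing set of $D'$. By \eqref{eq:fire}, $Z\cap Y$ maximizes $\widetilde\beta$ and $c(Z)=0$. So $Z$ contains $Y$ and all its neighbors in $G'$. Every edge with an end outside $Z$ is therefore disjoint from $Y$. There are fewer than $\nu$ edges of $G'$ disjoint from $Y$, because not all cut edges were subdivided.

Thus $(b,\nu)$ decreases lexicographically along any sequence of firings. The positive numbers $b$ lie in a fixed finite union of cosets of $\frac12\ZZ$, since $\theta$ vanishes on new vertices. So the sequence is finite.
\end{proof}

Let $G$ be a subdivision of a graph $\Gamma$, and call the vertices of $G$ not in $\Gamma$ \emph{exceptional}. A divisor on $G$ is \emph{admissible} over $\Gamma$ if, over each edge of $\Gamma$, it vanishes on all exceptional vertices except possibly one, where it equals $1$.

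\begin{lemma}\label{lem:admissible}
If $\theta$ vanishes on the exceptional vertices, then firing preserves admissibility.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_k$ be the chain over an edge of $\Gamma$, where possibly $v_0=v_k$. If $D=1$ at an exceptional vertex of the chain, call that vertex the chip. Let $\delta=1$ if there is a chip and it lies in $Y$, and $\delta=0$ otherwise. Let $c$ be the number of cut edges in the chain. Changing $Y$ at $v_1,\dots,v_{k-1}$ affects $\beta(Y)$ only through $\delta-c/2$. So, given the positions of $v_0$ and $v_k$, the set $Y\cap\{v_1,\dots,v_{k-1}\}$ is the smallest one maximizing this quantity.

If both ends lie in $Y$, the whole chain does. If neither does, then $\delta=1$ forces $c\ge2$, so the empty set is optimal. In both cases firing does not affect the chain.

Otherwise we may assume $v_0\in Y$ and $v_k\notin Y$. Then $c\ge1$, and $Y$ meets the chain in $\{v_0,\dots,v_i\}$, where $v_i$ is the chip, or $i=0$ if there is none. Firing moves one unit from $v_i$ to the next vertex of the chain in $G'$. The result is admissible.
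\end{proof}

\section{Abel-Jacobi Theory on Tropical Curves}\label{sec:tropical}

Let $G$ be a graph whose edges have nonzero lengths $\lambda_e$ in a sharp monoid $M$. A \emph{piecewise linear function} is a map $\alpha\colon V(G)\to M^{\mathrm{gp}}$ whose increment along each oriented edge $e$ is an integer multiple of $\lambda_e$. That integer is the \emph{slope}. The value of $\dv(\alpha)$ at $v$ is the sum of the slopes along the edges oriented towards $v$. Piecewise linear functions extend linearly to subdivisions, and $\dv$ commutes with contractions.

A \emph{decorated graph} is a graph $\Gamma$ with divisors $A_1,\dots,A_r$ and stability conditions $\theta_1,\dots,\theta_r$ for them. In this section we fix a decorated graph and lengths $\ell\in\RR_{>0}^{E(\Gamma)}$.

\subsection{Colors}

\begin{definition}
A \emph{state} over $\Gamma$ consists of the following data.
\begin{itemize}
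\item A finite set $X$ of \emph{colors}. Each is either \emph{primary} or \emph{mixed}, and the mixed colors are totally ordered by age.
\item A subdivision $G$ of $\Gamma$, with nonzero edge lengths $\lambda_e$ in the free monoid $\NN^X$ on generators $t_x$. Some edges carry an orientation and are called \emph{directed}. The others are \emph{plain}.
\item Piecewise linear functions $\alpha_1,\dots,\alpha_r$ on $G$.
\end{itemize}
We write $D_j=A_j-\dv(\alpha_j)$.
\end{definition}

We call the elements $f=\sum f(x)t_x$ of $\ZZ^X$ \emph{forms}, and order them coefficientwise. A \emph{test form} is the difference of the lengths of two directed edges, or the difference of two values of one $\alpha_j$.

\begin{definition}\label{def:aligned}
A state is \emph{aligned} if:
\begin{enumerate}
\item every plain edge has length $t_x$ for a primary color $x$ that occurs in no other edge;
\item the lengths of directed edges and the values of the $\alpha_j$ involve only mixed colors;
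\item every $D_j$ is admissible;
\item no test form has both a positive and a negative coefficient.
\end{enumerate}
\end{definition}

In the \emph{initial state}, $G=\Gamma$, all edges are plain, each edge has its own primary color, and $\alpha_j=0$. This state is aligned. We give the generator $t_e$ the real value $\ell_e$. In all later states the generators will also have positive real values, and the lengths over each edge $e$ of $\Gamma$ will add up to $\ell_e$.

The only operation which looks at these values is the following. To \emph{mix} a nonempty set $J\subset X$, create a new mixed color $y$, younger than all others, and give $t_y$ the value $\min_{x\in J}t_x$. Subtract this value from $t_x$ for each $x\in J$, and \emph{discard} the colors whose value becomes zero. Rewrite every form $f$ by keeping the coefficients of the surviving colors and setting
\begin{equation}\label{eq:mix}
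f(y)=\sum_{x\in J}f(x).
\end{equation}
This preserves the values of all forms and all inequalities between forms. At least one color of $J$ is discarded.

\subsection{Reduction}\label{sec:reduction}
Starting from the initial state, repeat the following \emph{round} until every $D_j$ is $\theta_j$-semistable. Let $j$ be the first index for which this fails, and let $Y$ be the destabilizing set of $D_j$. Let $U$ be the set of colors of the plain cut edges. If there are directed cut edges, let $w$ be the smallest of their lengths. It exists because the state is aligned.

\medskip\noindent\textbf{Step 1: finding the shortest cut edge.} We construct a form $m$.
\begin{itemize}
\item[(a)] If $U=\emptyset$, put $m=w$.
\item[(b)] If all cut edges are plain, mix $U$ and put $m=t_y$, where $y$ is the new color.
\item[(c)] Otherwise start with $m=0$. As long as $m\ne w$ and no color of $U$ has been discarded, let $x$ be the oldest color occurring in $w-m$, mix $U\cup\{x\}$, and add the new generator $t_y$ to $m$.
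\end{itemize}

\noindent\textbf{Step 2: firing.} Subdivide each cut edge whose length is not $m$ at distance $m$ from its end in $Y$. The parts of a directed edge inherit its orientation. The initial part of length $m$ of a plain cut edge becomes directed away from $Y$, and the remaining part, if any, stays plain. Add to $\alpha_j$ the function $\phi$ equal to $m$ on $Y$ and to $0$ on all other vertices.

\medskip\noindent\textbf{Step 3: aligning.} Call the mixed colors present at the start of this step \emph{initial}. The \emph{support} of an initial color $x$ is $\{x\}$, and the support of a color created in this step is the union of the supports of the colors mixed. For a test form $f$ and a set $P$ of initial colors, let $f_P\in\ZZ^P$ be the vector of coefficients that $f$ had on $P$ at the start of the step.

A \emph{conflict} is a triple $(f,x,x')$, where $f$ is a test form and $f(x)>0>f(x')$. Let $P$ be the union of the supports of $x$ and $x'$. The \emph{key} of the conflict is
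\[
\bigl(|P|,\ P,\ f_P,\ -f(x),\ f(x'),\ x,\ x'\bigr).
\]
Keys are ordered lexicographically. Older colors count as smaller, and $P$ and $f_P$ are listed from the oldest color to the youngest. As long as there is a conflict, mix the pair $\{x,x'\}$ that appears in the least key.

\medskip
We call this procedure the \emph{reduction} of $(\Gamma,\ell)$. Its \emph{run} is the sequence of operations performed and states obtained, with the real values forgotten.

\begin{proposition}\label{prop:runs}
Each round is well defined and ends in an aligned state. Reduction terminates, and only finitely many runs occur as $\ell$ varies.
\end{proposition}

\begin{proof}
In Step 1(c), the form $w-m$ stays nonnegative and involves only mixed colors. Indeed, by \eqref{eq:mix} the new color $y$ enters $w-m$ with the coefficient of $x$, which is at least $1$, and we then subtract $t_y$. The plain cut edge with color $u\in U$ has length $m+t_u$, or $m$ if $u$ has been discarded. If no color of $U$ is discarded, then $x$ is, and the sum of the coefficients of $w-m$ drops by one. So the loop ends.

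In all three cases, $m$ is a nonzero form in the mixed colors. It is at most the length of every cut edge, with equality for at least one. Hence Step 2 makes sense, $\phi$ is piecewise linear, and $(G,D_j)$ is replaced by a firing. Conditions (1) and (2) of Definition \ref{def:aligned} hold after Step 2 by construction, and (3) holds by Lemma \ref{lem:admissible}. Step 3 preserves these conditions, and it gives (4) once it ends.

To see that Step 3 ends, consider the finitely many pairs $(P,f_P)$, ordered as in the keys. By \eqref{eq:mix}, the coefficients of $f$ on colors with support in $P$ depend only on $f_P$. Call the pair \emph{settled} if these coefficients do not take both signs. A new color with support in $P$ comes from two colors with support in $P$. So a settled pair stays settled.

Let $(P,f_P)$ be the first unsettled pair. No conflict belongs to an earlier pair. Suppose $x,x'$ have support in $P$ and $f(x)>0>f(x')$. They form a conflict, and the union of their supports must be all of $P$, since smaller sets come earlier. Therefore, among the colors with support in $P$, we mix one where $f$ is largest with one where $f$ is smallest. The coefficient of the new color lies strictly between these extremes, and one of the two colors is discarded. So either the difference between the extremes drops, or it stays the same and the number of colors attaining an extreme drops. The pair becomes settled after finitely many mixings. When all pairs are settled, there are no conflicts.

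By Lemma \ref{lem:finite}, finitely many consecutive rounds use the index $j$. After these, $D_j$ remains semistable by Lemma \ref{lem:basic}. So reduction terminates.

Finally, arrange all runs over $\Gamma$ in a tree. The next operation is determined by the run so far, and the outcome of a mixing is determined by the set of discarded colors. So the tree branches finitely. The decreasing quantities used above depend only on the run, so the tree has no infinite branch. It is finite by K\"onig's lemma.
\end{proof}

\subsection{Colored Twists}
A \emph{colored twist} $T$ of $\Gamma$ consists of a subdivision of $\Gamma$, a partition of its edges into classes called colors, and $r$ systems of integer slopes on its oriented edges. Giving all edges of each color a common nonnegative length defines a linear map
\[
\RR_{\ge0}^{\{\text{colors}\}}\longrightarrow\RR_{\ge0}^{E(\Gamma)}.
\]
We write $\sigma_T$ for its image, and $\ell_T$ for the image of $(1,\dots,1)$.

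The final state of a reduction gives a colored twist, its \emph{output}. Cut each directed edge $e$ into $\lambda_e(x)$ pieces of color $x$ and length $t_x$, for every mixed color $x$. Place the pieces from the oldest color to the youngest, following the orientation of $e$. Plain edges keep their primary colors, and the slopes are those of the $\alpha_j$.

\begin{definition}\label{def:reduced}
A colored twist $T$ is \emph{reduced} if it is the output of the reduction of $(\Gamma,\ell_T)$.
\end{definition}

\section{Tropical Moduli}\label{sec:tropmoduli}

Reduction was defined for one metric graph at a time. We now show that it can be carried out in families.

A \emph{polarization} of a graph is a positive real function $H$ on its vertices. It is pushed forward along contractions like a divisor. Let $\mathcal G$ be a finite collection of polarized decorated graphs, closed under contraction. The cones $\sigma_\Gamma=\RR_{\ge0}^{E(\Gamma)}$ glue along contractions and isomorphisms to a cone stack $\Sigma$. A \emph{subdivision} of $\Sigma$ is a system of fans with supports $\sigma_\Gamma$, compatible with these maps. The lattices are never changed.

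Let $\mathcal Z$ be a collection of nonzero cones in a unimodular subdivision, compatible with contractions and isomorphisms. We call $\mathcal Z$ \emph{separated} if no cone has two distinct faces in $\mathcal Z$. In that case we can star subdivide simultaneously at all members of $\mathcal Z$, using the sums of their primitive generators. The result is again a unimodular subdivision of $\Sigma$.

\begin{theorem}\label{thm:tropical}
The cones $\sigma_T$, for $T$ a reduced colored twist of a graph in $\mathcal G$, form a subdivision $\widehat\Sigma$ of $\Sigma$. It has the following properties.
\begin{enumerate}
\item It is obtained from $\Sigma$ by finitely many star subdivisions at separated collections.
\item Distinct reduced twists of $\Gamma$ give distinct cones. The lengths of the colors of $T$ form a basis of the dual monoid of $\sigma_T$.
\item Contracting all edges of some of the colors of $T$ gives the reduced twist of the corresponding face of $\sigma_T$.
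\item The slopes of $T$ come from piecewise linear functions $\alpha_j$, compatible with faces and isomorphisms. The values of each $\alpha_j$ are totally ordered, and $A_j-\dv(\alpha_j)$ is admissible and $\theta_j$-semistable.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Families of states.} A family of states consists of a unimodular subdivision of $\Sigma$ and, for each cone $\sigma$ meeting the interior of some $\sigma_\Gamma$, a state over $\Gamma$. The colors of this state are the rays of $\sigma$, the $t_x$ are the coordinates on $\sigma$, and the lengths over an edge $e$ add up to the function $\ell_e$. Each mixed ray has an integer birth date. The dates are distinct within each cone and determine the order by age. Each graph $G$ carries a polarization $H$.

We require compatibility with isomorphisms and faces. The data on a face must be obtained by setting the remaining $t_x$ to zero and contracting the edges whose length vanishes. The state of a point is that of the cone containing it in its relative interior, with values given by the coordinates of the point. The initial states form a family.

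Let $\mathcal Z$ be a separated collection. Star subdivide at $\mathcal Z$, give the new rays a common birth date later than all earlier ones, and express the forms in the new coordinates. If a member of $\mathcal Z$ is a ray, we just relabel it in this way. We obtain a new family of states. If the cone of a point has a face in $\mathcal Z$ with set of rays $J$, the effect on its state is to mix $J$. On other points there is no effect.

We will apply a sequence of operations to the initial family. On each point, each operation will either perform the next operation of its reduction or do nothing, and it will advance at least one point. Points whose runs agree so far lie in the relative interior of the same cone, so they are advanced together. By Proposition \ref{prop:runs}, there can be only finitely many operations in all.

\medskip
\emph{Choosing where to fire.} Suppose all states of the family are aligned. Let $j$ be the first index such that $D_j$ is unstable on some cone. Let $b>0$ be the largest value of $\beta(Y)$ for $D_j$, over all cones and all sets of vertices $Y$. Let $h$ be the least value of $H(Y)$ among the sets attaining $b$. Call a cone \emph{active} if its graph has a set $Y$ with
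\[
\beta(Y)=b,\qquad H(Y)=h.
\]
Since $H$ is positive, such a $Y$ is the destabilizing set. By Lemma \ref{lem:basic}(2), for a face $\tau$ of a cone $\sigma$ we have:
\begin{itemize}
\item[$(*)$] $\tau$ is active if and only if $\sigma$ is active and no cut edge of $\sigma$ has length zero on $\tau$. In that case $\sigma$ and $\tau$ have the same cut edges.
\end{itemize}
For the rest of the round, a cone created by subdividing is called active if its relative interior lies in that of an active cone. Then $(*)$ continues to hold. We perform one round on the active points and leave the states of the others unchanged.

\medskip
\emph{Step 1.} First subdivide at the active cones whose cut edges are all plain and whose set of rays is exactly $U$. By $(*)$, a cone has such a face precisely when it is in case (b), and the face is then unique. So this collection is separated, and subdividing performs case (b).

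Next consider case (c). The running form $m$ is the sum of the coordinate functions of the rays created so far in this step, each taken at its birth. Thus it is compatible with faces. Call an active cone in case (c) a \emph{candidate} if its set of rays is $U\cup\{x\}$, with $x$ occurring in $w-m$.

If a cone $\sigma$ has a candidate as a face, then by $(*)$ it is active and has the same set $U$, and its form $w-m$ restricts to that of the candidate. Conversely, let $\sigma$ be active and in case (c), suppose no color of $U$ has been discarded, and let $x$ occur in $w-m$. Every plain cut edge involves a color of $U$, and every directed cut edge involves $x$. By $(*)$, the face with rays $U\cup\{x\}$ is active, so it is a candidate.

Hence the candidate faces of a cone correspond exactly to the colors occurring in $w-m$, for as long as its loop is running. Among all candidates, take those for which $x$ has the earliest birth date. They form a separated collection. Subdividing there performs the next mixing on every cone with such a face. Repeat until no candidates remain.

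\medskip
\emph{Step 2.} On each active cone, $m$ is now the least length of a cut edge. We fire on all active cones at once. On an active face, $m$ restricts to the corresponding form, so firing commutes with restriction. On an inactive face, $m$ vanishes by $(*)$. There $\phi$ vanishes, the initial parts of the cut edges are contracted, and the remaining parts have the same types and orientations as the original edges. So the state on an inactive face is unchanged, as required.

Replace $H$ by $H-\varepsilon\,\dv(\phi)$, with one small $\varepsilon>0$ for all cones. This equals $\varepsilon$ on the new vertices, is positive on the old ones, and is compatible with faces. We again have a family of states.

\medskip
\emph{Step 3.} Let $(f,x,x')$ be a conflict on a cone $\sigma$, and let $\tau$ be the face spanned by $x$ and $x'$. If $f=\lambda_e-\lambda_{e'}$, then $e$ involves $x$ and $e'$ involves $x'$, so neither edge is contracted on $\tau$. A difference of two values of a function $\alpha_i$ always restricts to such a difference. In both cases $f$ restricts to a test form on $\tau$. Conversely, every test form on $\tau$ is such a restriction.

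The set $P$ consists of the rays of the smallest cone that contained $\tau$ at the start of the step, and $f_P$ can be read on that cone. So the conflicts on the pair $(x,x')$ have the same keys on $\sigma$ and on $\tau$.

Compare the keys of all conflicts on all cones, representing colors by their birth dates. Take the two-dimensional cones on which the least key occurs. This collection is separated, because a key records the dates of $x$ and $x'$. On any cone with a face in the collection, that face gives the least conflict. So subdividing performs the next mixing there. Inactive points have no conflicts and are not affected. Repeat until there are no conflicts. All states are now aligned, and the round is complete.

\medskip
\emph{Conclusion.} After finitely many rounds we reach a subdivision $\widehat\Sigma$ satisfying (1), on which the state of every point is the final state of its reduction. Thus each cone $\sigma$ has a single output $T$. The edges of color $x$ in $T$ have length $t_x$, and the $t_x$ are the coordinates on $\sigma$. Hence $\sigma=\sigma_T$, and $\ell_T$ lies in its relative interior. So $T$ is reduced. Conversely, a reduced $T$ is the output of the cone containing $\ell_T$ in its relative interior. This identifies the cones with the reduced twists and proves (2).

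Deleting colors from a sequence ordered by age leaves a sequence ordered by age. So compatibility of the states with faces gives (3). Finally, (4) holds because the final states are aligned and semistable, and these properties of the $\alpha_j$ survive the last subdivision. For the total order, note that a vertex created on a directed edge lies between two consecutive pieces, so its value need not be comparable with all the others. We therefore read the order statement in (4) on the vertices of the final state $G$. These include all vertices of $\Gamma$ and all vertices where some $D_j$ is nonzero, which is what we use below.
\end{proof}

To fix the convention of the last paragraph: in Theorem \ref{thm:tropical}(4), ``the values of $\alpha_j$'' means its values on the vertices of the final state. The polarization was used only to schedule the subdivisions, and $\widehat\Sigma$ does not depend on it.

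\section{Algebraizing and Globalizing}\label{sec:algebraizing}

Logarithmic structures are fine and saturated, and smooth means smooth over $\ZZ$. Let $B$ be an algebraic stack of finite type with a smooth morphism to the stack $\mathfrak M_{g,n}$ of prestable curves. Let $C\to B$ be the corresponding logarithmic curve, and assume that it carries a relatively ample line bundle. The main example is $B=\Mgn$.

Fix line bundles $L_1,\dots,L_r$ on $C$ and stability conditions $\theta_1,\dots,\theta_r$ for them. The latter are stability conditions on the dual graphs of the geometric fibers, compatible with \'etale specializations. Decorate each dual graph by the multidegrees of the $L_j$ and by the $\theta_j$, and polarize it by the multidegree of the ample bundle. These graphs and their contractions form a finite collection $\mathcal G$ as in Section \ref{sec:tropmoduli}.

We use the standard dictionary between tropical and logarithmic geometry, for which see \cite{CCUW,HMPPS} and \cite[Section 5]{Mol}.

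\subsection{Modifications of the Base}\label{sec:base}
Near a point with dual graph $\Gamma$, the smoothing parameters of the nodes define, locally in the smooth topology, a smooth strict morphism $B\to\mathbb A^{E(\Gamma)}$. A subdivision of $\Sigma$ defines a \emph{logarithmic modification} $B'\to B$. In these charts it is the pullback of the corresponding toric modification.

A logarithmic morphism $S\to B$ has at most one lift to $B'$. A lift exists if and only if, at each geometric point $s$, the edge lengths map the cone dual to $\overline M_{S,s}$ into a single cone of the subdivision.

\begin{lemma}\label{lem:blowup}
Let $B'$ correspond to a unimodular subdivision, and let $\mathcal Z$ be a separated collection of its cones. Then $B'$ is smooth with normal crossings boundary. The star subdivision at $\mathcal Z$ corresponds to the blowup of $B'$ along a smooth union of closures of strata.
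\end{lemma}

\begin{proof}
Near a point with cone $\sigma$, there is a smooth strict chart to the affine space with one coordinate $z_x$ for each ray of $\sigma$. If $\sigma$ has a face in $\mathcal Z$, with rays $J$, take the ideal $(z_x:x\in J)$. Otherwise take the unit ideal. Since $\mathcal Z$ is separated and compatible with faces and isomorphisms, these ideals glue. They cut out a smooth union of closures of strata. Blowing up a coordinate subspace is the star subdivision of its cone, and blowups commute with smooth base change.
\end{proof}

\subsection{Logarithmic Curves}\label{sec:curves}
Let $C_S\to S$ be a logarithmic curve. The dual graph of the fiber at $s$ has edge lengths in $\overline M_{S,s}$. A system of subdivisions of these tropical curves, compatible with \'etale specializations, defines a logarithmic curve $C'\to S$ with a map to $C_S$. This is a \emph{destabilization}.

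A compatible system of piecewise linear functions $\alpha$ defines a line bundle $\mathcal O(\alpha)$ of multidegree $-\dv(\alpha)$. It is trivial over the locus where the logarithmic structure of $S$ is trivial. We call a line bundle on $C'$ admissible or semistable if its multidegrees are.

\begin{lemma}\label{lem:total}
Let $B'\to B$ be a logarithmic modification with $B'$ smooth, and let $C'$ be a destabilization of the curve over $B'$. Then $C'$ is smooth if and only if the length of every node is a basis element of the corresponding free monoid $\overline M_{B',s}$.
\end{lemma}

\begin{proof}
Away from the nodes, $C'\to B'$ is smooth. At a node of length $\sum c_xt_x$, the curve has the \'etale local equation
\[
uv=\prod z_x^{c_x},
\]
where the $z_x$ are part of a system of coordinates on $B'$. This is smooth at the node exactly when $\sum c_x=1$.
\end{proof}

\section{Algebraic Moduli}\label{sec:moduli}

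We keep the notation of Section \ref{sec:algebraizing}.

\begin{definition}
Let $S\to B$ be a logarithmic morphism. A \emph{reduced colored twist} of $C_S$ consists of the following data.
\begin{itemize}
\item A destabilization $C'\to C_S$.
\item A partition of the nodes of each geometric fiber of $C'$ into colors, compatible with \'etale specializations. Nodes of the same color must have the same length.
\item Piecewise linear functions $\alpha_1,\dots,\alpha_r$ on $C'$, given locally on $S$ and up to constants.
\end{itemize}
On each geometric fiber, the dual graph, the partition and the slopes must form a reduced colored twist in the sense of Definition \ref{def:reduced}.
\end{definition}

Let $\widehat B\to B$ be the logarithmic modification defined by the subdivision $\widehat\Sigma$ of Theorem \ref{thm:tropical}.

\begin{theorem}\label{thm:general}
The morphism $\widehat B\to B$ is a composition of blowups along smooth unions of closures of strata. It is an isomorphism over the locus where every $L_j$ is $\theta_j$-semistable. The stack $\widehat B$ is smooth with normal crossings boundary, and it represents the functor of reduced colored twists. Its universal destabilization $\widehat C$ is smooth, and carries admissible $\theta_j$-semistable line bundles $\mathcal L_j=L_j\otimes\mathcal O(\alpha_j)$.
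\end{theorem}

\begin{proof}
The description by blowups and the smoothness of $\widehat B$ follow from Theorem \ref{thm:tropical}(1) and Lemma \ref{lem:blowup}. If every $L_j$ is semistable on a fiber, reduction of its dual graph stops at once, so its cone is not subdivided.

At a point of $\widehat B$ with cone $\sigma_T$, the characteristic monoid is freely generated by the lengths of the colors of $T$. So $T$ defines a subdivision of the tropical curve at that point, with a coloring and functions $\alpha_j$. By Theorem \ref{thm:tropical}(3) and (4), these data are compatible with \'etale specializations. They define a reduced colored twist over $\widehat B$, with curve $\widehat C$. Every node has a basis element as its length, so $\widehat C$ is smooth by Lemma \ref{lem:total}. The assertions about $\mathcal L_j$ follow from Theorem \ref{thm:tropical}(4).

It remains to identify the functor of points. Suppose $S\to B$ lifts to $\widehat B$. Pulling back the universal data gives a reduced colored twist of $C_S$. Its type at $s$ is the twist $T$ for which $\sigma_T$ is the smallest cone containing the image of the cone dual to $\overline M_{S,s}$.

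Conversely, suppose $C_S$ has a reduced colored twist, of type $T$ at $s$. The lengths of its colors factor the map from the dual cone of $\overline M_{S,s}$ through $\sigma_T$. So $S\to B$ has a unique lift to $\widehat B$.

Finally, $C_S$ has at most one reduced colored twist. Choose a homomorphism $\overline M_{S,s}\to\NN$ which is positive on all nonzero elements. It sends the edge lengths to a point in the relative interior of $\sigma_T$, and this determines $T$. By Theorem \ref{thm:tropical}(2), the lengths of the colors are then fixed integral linear combinations of the edge lengths. The slopes in $T$ determine the $\alpha_j$ up to constants.
\end{proof}

We set $\HM=\widehat B$ for $B=\Mgn$. For $n\ge1$ and a generic $\theta$, recall the following moduli interpretations.
\begin{itemize}
\item $\Pic^\theta$ parametrizes quasi-stable curves with a $\theta$-semistable line bundle of degree one on each exceptional component \cite{KP,HMPPS}.
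\item $\DM$ parametrizes quasi-stable models with a piecewise linear function, zero at the first marking, which twists $\omega^k(\sum a_ix_i)$ to such a line bundle \cite{HMPPS}.
\item $\mathbf{Ord}^\theta_{g,A}$ is the subfunctor on which the values of this function are totally ordered \cite[Section 6]{Mol}.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{thm:smooth}, \ref{thm:modular} and \ref{thm:curve}]
Everything is contained in Theorem \ref{thm:general} except the morphisms in Theorem \ref{thm:curve}. Fix $j$, and forget the exceptional vertices on which $D_j$ vanishes. By admissibility, this leaves a quasi-stable model, and the operation commutes with specialization. The function $\alpha_j$ does not bend at the forgotten vertices, so it is piecewise linear on this model. The divisor $D_j$ is semistable there by Lemma \ref{lem:basic}(1). We obtain the morphism to $\Pic^{\theta_j}$, and it agrees with the Abel-Jacobi section over $\mathcal M_{g,n}$.

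The remaining vertices all belong to the final state of the reduction, so the values of $\alpha_j$ on them are totally ordered. Subtracting the value at the first marking gives the factorization through $\mathbf{Ord}^{\theta_j}_{g,A}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DR}]
By \cite[Theorem A]{HMPPS}, for $\theta_j$ small and generic, $\mathsf{logDR}^{k_j}_{g,A_j}$ is represented on $\overline{\mathcal M}^{\theta_j}_{g,A_j}$ by the pullback from $\Pic^{\theta_j}$ of the universal double ramification class of \cite{BHPSS}. The stack $\HM$ dominates all these modifications. Pull the classes back to it and multiply.
\end{proof}

\begin{corollary}\label{cor:walls}
Let $n\ge1$, and let $\theta,\theta'$ be generic universal stability conditions of the same degree. Then $\Pic^\theta\dashrightarrow\Pic^{\theta'}$ is resolved by a composition of blowups along smooth centers. The resolution represents the functor of reduced colored twists, and its universal curve is smooth.
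\end{corollary}

\begin{proof}
The stack $B=\Pic^\theta$ is open in the relative Picard space over $\mathfrak M_{g,n}$, hence smooth over $\mathfrak M_{g,n}$. Let $L$ be the universal line bundle on its quasi-stable curve. Tensoring $L$ with a high power of the logarithmic dualizing sheaf gives a relatively ample bundle. Apply Theorem \ref{thm:general} to $L$ and the pullback of $\theta'$.

The multidegree of $L$ is admissible over the stable graph, so by Lemma \ref{lem:admissible} the final multidegree is too. Contracting the exceptional components of degree zero gives the morphism to $\Pic^{\theta'}$.
\end{proof}

\section{An Obstruction}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $\Gamma$ be a stable graph with one vertex and loops $e_1,\dots,e_k$. We must show that $\sigma_\Gamma$ is not subdivided in $W$. Choose a $k$-dimensional cone $\sigma$ of the subdivision which contains $(1,\dots,1)$. Since $W$ is smooth, its primitive generators $u_1,\dots,u_k$ form a basis of $\ZZ^k$. Let $t_1,\dots,t_k$ be the dual basis.

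By Lemma \ref{lem:total}, over the stratum of $\sigma$ the loop $e_i$ is cut into edges with lengths among the $t_a$. Reading them from one half-edge to the other gives a word in which $t_a$ occurs $u_a(e_i)$ times.

This word is a palindrome. To see this, work over an algebraically closed field. The gluing map $\mathcal M_{g-k,n+2k}\to\Mgn$ lifts to the stratum of $\sigma$. Its source is connected, so the word is the same at every point. Exchanging the two markings glued along $e_i$ does not change the point of $W$, but it reverses the word.

In a palindrome, at most one letter occurs an odd number of times. So for each $i$, at most one of $u_1(e_i),\dots,u_k(e_i)$ is odd. The matrix $(u_a(e_i))$ is invertible modulo $2$, so it is a permutation matrix modulo $2$. Renumber the $u_a$ so that it is the identity modulo $2$.

Write $(1,\dots,1)=\sum c_au_a$ with $c_a\in\NN$. Reducing modulo $2$ shows that every $c_a$ is odd, hence positive. Therefore
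\[
1\ \ge\ \sum_a u_a(e_i)\ \ge\ u_i(e_i)\ \ge\ 1
\]
for all $i$. The $u_a$ are thus the standard basis vectors, and $\sigma=\sigma_\Gamma$.
\end{proof}

Every divisor on a graph with one vertex is semistable. So reduction leaves these cones untouched, in agreement with the theorem.

\section{Algorithms}

The strata of $\HM$ over a stable graph $\Gamma$ can be listed from $\Gamma$ alone, without solving any linear inequalities.
\begin{itemize}
\item Start from the initial state, without assigning values to the colors.
\item Follow Section \ref{sec:reduction}. Whenever a set $J$ is mixed, branch over the nonempty subsets of $J$, taking each in turn as the set of discarded colors.
\item At the end of each branch, record the output $T$. The ray of $\sigma_T$ belonging to a color counts the edges of that color over each edge of $\Gamma$.
\end{itemize}
Every branch occurs, since at each stage the $t_x$ are coordinates on a cone and can take arbitrary positive values. The outputs are exactly the reduced colored twists of $\Gamma$.

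\begin{remark}\label{rem:HJ}
Continued fractions already appear in $\overline{\mathcal M}_{1,3}$. Let $0<q<N$ be coprime. On a triangle, give two consecutive edges the slopes $1$ and $q$, and give slope $N$ to the edge with the same start and end. Let $A$ be the divisor of this flow. For small generic $\theta$ the zero divisor is stable, so $\overline{\mathcal M}^\theta_{1,A}$ has the cone
\[
\{\ell_1+q\ell_2=N\ell_3\}\subset\RR_{\ge0}^3 .
\]
This is the positive quadrant with the lattice $\{\ell_1+q\ell_2\equiv0\bmod N\}$, and every singular two-dimensional cone has this form. Any smooth logarithmic modification dominating $\overline{\mathcal M}^\theta_{1,A}$ must contain the rays of the Hirzebruch-Jung resolution of this cone.
\end{remark}

\section{Example}

We revisit the example of \cite[Section 8]{Mol}. Let $\Gamma$ be the triangle in $\overline{\mathcal M}_{1,3}$ with edges $e_1=v_1v_2$, $e_2=v_1v_3$ and $e_3=v_2v_3$. On $(v_1,v_2,v_3)$ take
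\[
A=(-4,1,3),\qquad \theta=(-2\varepsilon,\varepsilon,\varepsilon),
\]
with $\varepsilon>0$ small. One cone of $\RM$ has the lattice generated by $(0,1,2)$, $(1,2,0)$ and $(1,1,0)$, which has index two in $\ZZ^3$. The point $\ell=(1,2,1)$ is half the sum of these vectors. So a one-parameter degeneration with these node lengths lifts to $\RM$ only after a ramified base change. We compute its reduction.

\emph{First round.} The destabilizing set is $\{v_2,v_3\}$, with $\beta=3-2\varepsilon$. The cut edges $e_1,e_2$ are plain. Mixing their colors gives a color $a$, with ray $(1,1,0)$. Firing creates a vertex $u$ at the midpoint of $e_2$. On $(v_1,v_2,v_3,u)$ the divisor is now $(-3,0,2,1)$, and the state is aligned.

\emph{Second round.} The destabilizing set is $\{v_3,u\}$, with $\beta=2-\varepsilon$. The cut edges $v_3v_2$ and $uv_1$ are plain and have the same length. Mixing their colors gives a color $b$, with ray $(0,1,1)$. After firing, the divisor is $(-2,1,1,0)$. The directed edges have lengths $t_a$ and $t_b$, so there is a conflict. Mixing $a$ and $b$ discards both and creates a color $c$, with ray $(1,2,1)$.

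\emph{Third round.} The destabilizing set is $\{v_2,v_3\}$, with $\beta=1-2\varepsilon$. Both cut edges are directed and have length $t_c$. Firing gives the semistable divisor $(-1,0,0,1)$, and
\[
\bigl(\alpha(v_1),\alpha(u),\alpha(v_2),\alpha(v_3)\bigr)=(0,\ t_c,\ 2t_c,\ 3t_c).
\]

The output is a square with all four edges of one color, and it corresponds to an exceptional divisor of $\HM$. The function $\alpha$ also takes the value $\alpha(u)$ at the midpoint of $e_1$. An equidimensional model in the sense of \cite{Mol} needs a vertex there, which accounts for the root in $\RM$. The degeneration lifts to $\HM$ without base change, and meets this divisor transversely.

\end{document}
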